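\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PC}{\mathbb{CP}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Mt}{\widetilde{M}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\corank}{corank}

\begin{document}

\title[Characteristic varieties of real line arrangements]{Chamber weights and characteristic varieties\\ of real line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

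\begin{abstract}
It is a long-standing problem to decide whether the characteristic varieties $\V_1\supset\V_2\supset\cdots$ of a line arrangement depend only on its combinatorics. We compute all of them except the first, for every complexified real arrangement.

For $k\geq2$, the variety $\V_k$ consists of the tori attached to the points of multiplicity at least $k+2$ and of some characters of order two. Thus, among real arrangements of $n$ lines, it is combinatorially determined outside the finite set $\{\pm1\}^n$. At the remaining characters, the twisted Betti number is the corank of an explicit integer matrix, built from the combinatorics and from the chamber weights of Guerville-Ball\'e and Viu-Sos. These weights therefore determine all the higher characteristic varieties, as well as the Betti numbers of all double covers of the complement.

The proof combines the action of complex conjugation on logarithmic forms with a Sylvester--Gallai argument for representations of the fundamental group.
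\end{abstract}

\maketitle

\section*{Introduction}

Let $\A$ be an arrangement of $n$ lines in $\PC^2$, with complement $M$. The cohomology ring of $M$ can be read from the combinatorics of $\A$~\cite{OS}, while its fundamental group cannot~\cite{Ry}. Between these two invariants lie the \emph{characteristic varieties} $\V_k(\A)$, formed by the rank one local systems on $M$ whose first cohomology has dimension at least $k$. They govern the Betti numbers of the finite abelian covers of $M$. Their components through the trivial character are combinatorial~\cite{CS}. Whether the same holds for the translated components and the isolated points is open; see~\cite{Su} for a recent account.

For complexified real arrangements, these cohomology groups can be computed from the real picture, one local system at a time~\cite{Yo2,XY}. Yoshinaga proved that the non-trivial monodromy eigenvalues of the Milnor fiber are simple when the picture contains a sharp pair of lines~\cite{Yo1}. Recently, Xie, Yu and Zheng used the Hodge index theorem to bound the order of these eigenvalues~\cite{XYZ}. It is also known, by an argument of Cordovil and Forge, that there is no non-trivial real $4$-net; see~\cite{TY}.

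In another direction, Artal~\cite{Ar} expressed one part of the twisted Betti number, its \emph{quasi-projective} part, as the corank of a twisted intersection matrix. The entries involve the linking invariant of Artal, Florens and Guerville-Ball\'e~\cite{AFG}. Guerville-Ball\'e and Viu-Sos~\cite{GV} showed that, for a triangle in a real arrangement, this invariant is a count of points, the \emph{chamber weight}, and that it is not combinatorial. They ended their paper by suggesting the chamber weight as a tool for the problem above.

\medskip

In the present work, we show that for real arrangements and $k\geq 2$ the chamber weights are all that one needs besides the combinatorics. Call a character \emph{local} if the lines around which it is non-trivial are concurrent; the cohomology of such a character is elementary. For any other non-trivial character $\xi$ of a real arrangement, Theorem~\ref{thm:main} states that
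\[
\dim\HH^1(M;\CC_\xi)\leq 1\ \text{ if }\xi^2\neq1,
\qquad
\dim\HH^1(M;\CC_\xi)=\corank W_\xi\ \text{ if }\xi^2=1.
\]
Here $W_\xi$ is a symmetric integer matrix. Its entries are given up to sign by the combinatorics, and the signs are given by chamber weights. Nothing is assumed about the multiplicities or the real picture, and $\xi$ may be trivial around some of the lines.

This describes $\V_k(\A)$ completely for $k\geq2$ (Corollary~\ref{cor:Vk}). In particular, two real arrangements with the same combinatorics have the same higher characteristic varieties outside $\{\pm1\}^n$, and they have the same ones everywhere if their chamber weights agree. Both restrictions in the first assertion are needed: it fails at a character of order two of the non-Fano arrangement, and at a character of order three of the dual Hesse arrangement, which is not real.

We do not settle the problem in full. We leave open whether the corank of $W_\xi$ can really change with the chamber weights, and whether $\V_1$ is combinatorial.

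\medskip

The proof has two steps. First, complex conjugation forces certain products of logarithmic forms on the cyclic cover to vanish, so that two independent cohomology classes must come from a curve. Maps to orbifold curves are the classical source of characteristic varieties~\cite{Ara,ACM}; the point here is that, in the real case, they also account for isolated points. Second, we exclude such a map by an argument modeled on L.~M.~Kelly's proof of the Sylvester--Gallai theorem~\cite{Co}.

Section~\ref{sec:def} contains the definitions and the main theorem, and Section~\ref{sec:cons} its consequences and some examples. The Sylvester--Gallai argument is given in Section~\ref{sec:SG}, and the maps to curves are constructed in Section~\ref{sec:curves}. The two are combined in Section~\ref{sec:proof}.

\section{Characters and chamber weights}\label{sec:def}

\subsection{Characteristic varieties}

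Let $\A$ be a line arrangement, $M$ its complement and $G=\pi_1(M)$. We write $m_P$ for the multiplicity of a singular point $P$. The arrangement is \emph{real} if its lines have real equations in some coordinate system, which we then fix.

A \emph{character} is a homomorphism $\xi:G\to\CC^*$. It is given by its values $\xi(D)$ on the meridians of the lines $D\in\A$, whose product is $1$. We denote by $\CC_\xi$ the associated local system. The trivial character plays no role here, and we set
\[
\depth(\xi)=\dim\HH^1(M;\CC_\xi),\qquad \V_k(\A)=\{\xi\neq1\mid\depth(\xi)\geq k\}.
\]
We use the following structure theorem~\cite{Ara,ACM,BW}: the set of all characters of depth at least $k$ is a finite union of subtori translated by torsion characters.

\begin{de}
Let $\xi\neq1$. A line $D\in\A$ is \emph{ramified} if $\xi(D)\neq1$. The character $\xi$ is \emph{local} if its ramified lines are concurrent, and \emph{non-local} otherwise. For a singular point $P$, we denote by $T_P$ the set of non-trivial characters whose ramified lines all pass through $P$.
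\end{de}

The depth of a local character is well known.

\begin{propo}\label{prop:local}
If $\xi\in T_P$, then $\depth(\xi)=m_P-2$.
\end{propo}

\begin{proof}
The complement $U$ of the lines of $\A$ through $P$ has the homotopy type of a sphere with $m_P$ punctures, so $\dim\HH^1(U;\CC_\xi)=m_P-2$. The Gysin sequence gives an exact sequence
\[
0\to\HH^1(U;\CC_\xi)\to\HH^1(M;\CC_\xi)\to\bigoplus_{D\not\ni P}\HH^0(D\cap U;\CC_\xi).
\]
If $P\notin D$, the inclusion $D\cap U\subset U$ is a homotopy equivalence. Hence the last term vanishes.
\end{proof}

\subsection{Inner lines and chamber weights}\label{subsec:weights}

Assume that $\A$ is real and that $\xi$ has order two. The number of ramified lines is then even.

\begin{de}
An unramified line $D\in\A$ is \emph{inner} if each of its points lies on an even number of ramified lines. We denote by $l_D$ the number of points of $D$ which lie on at least one ramified line. The graph $\Gamma_\xi$ has the inner lines as vertices, and two of them are joined by an edge if their common point lies on no ramified line.
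\end{de}

The graph $\Gamma_\xi$ and the numbers $l_D$ depend only on $\xi$ and on the combinatorics.

Let $\gamma=(D_1,\dots,D_t)$ be a cycle in $\Gamma_\xi$, indexed modulo $t$. Choose a vector $x_i\in\RR^3$ representing $D_i\cap D_{i+1}$. For a ramified line $L$ with real equation $\ell$, let $\nu_L$ be the number of sign changes in the cyclic sequence $\ell(x_1),\dots,\ell(x_t)$. This number is even.

\begin{de}
The \emph{chamber weight} of $\gamma$ is
\[
\tau_\xi(\gamma)=\sum_{L\text{ ramified}}\frac{\nu_L}{2}\ \in\ZZ/2\ZZ.
\]
\end{de}

\begin{rmk}
Suppose that $\gamma$ is formed by three non-concurrent lines. Then $\nu_L\in\{0,2\}$, so $\tau_\xi(\gamma)$ is also the parity of the number of ramified lines with $\nu_L=0$. These are the ramified lines whose dual points lie in a given one of the four chambers cut out by the lines dual to $x_1,x_2,x_3$. We recover the chamber weight of a $(3,2)$-configuration defined in~\cite{GV}.
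\end{rmk}

Let $f$ be the product of real equations of the ramified lines. For an inner line $D$, the restriction of $f$ to the plane of $\CC^3$ above $D$ is the square of
\[
s_D=c_D\prod_{P\in D}\lambda_P^{\,r_P/2}.
\]
Here $c_D\in\CC^*$, $r_P$ is the number of ramified lines through $P$, and $\lambda_P$ is a real linear form on this plane which vanishes at $P$. For an edge $\{D,D'\}$ of $\Gamma_\xi$ and a vector $x$ representing $D\cap D'$, put
\[
\varepsilon(D,D')=s_D(x)/s_{D'}(x)\in\{\pm1\}.
\]

\begin{lem}\label{lem:signs}
For any cycle $\gamma$, we have $\prod_i\varepsilon(D_i,D_{i+1})=(-1)^{\tau_\xi(\gamma)}$. In particular, $\tau_\xi(\gamma)$ does not depend on the vectors $x_i$.
\end{lem}

\begin{proof}
The product is equal to $\prod_i s_{D_i}(x_i)/s_{D_i}(x_{i-1})$. Its $i$-th factor is real, of sign $(-1)^{n_i/2}$, where $n_i$ is the number of ramified lines whose equation has opposite signs at $x_{i-1}$ and $x_i$. Finally, $\sum_i n_i=\sum_L\nu_L$.
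\end{proof}

\begin{de}
The \emph{weight matrix} $W_\xi$ is the symmetric matrix, indexed by the inner lines, with entries
\[
(W_\xi)_{D,D'}=
\begin{cases}
l_D-1&\text{if }D=D',\\
-\varepsilon(D,D')&\text{if }\{D,D'\}\text{ is an edge of }\Gamma_\xi,\\
0&\text{otherwise.}
\end{cases}
\]
If there is no inner line, its corank is $0$.
\end{de}

Two systems of signs on the edges of a graph, with the same product along every cycle, differ by changes of sign at the vertices. By Lemma~\ref{lem:signs}, the combinatorics and the chamber weights thus determine $W_\xi$ up to conjugation by a diagonal matrix with entries $\pm1$.

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $\A$ be a real line arrangement and $\xi$ a non-local character.
\begin{enumerate}
\item If $\xi^2\neq1$, then $\depth(\xi)\leq1$.
\item If $\xi^2=1$, then $\depth(\xi)=\corank W_\xi$. Moreover, a smooth projective model of the double cover defined by $\xi$ has no non-zero holomorphic $1$-form.
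\end{enumerate}
\end{thm}

The proof is given in Section~\ref{sec:proof}. Together with Proposition~\ref{prop:local}, the theorem yields the following description.

\begin{cor}\label{cor:Vk}
For any real line arrangement $\A$ and any $k\geq2$,
\[
\V_k(\A)=\bigcup_{m_P\geq k+2}T_P\ \ \cup\ \ \{\xi\text{ non-local}\mid\xi^2=1,\ \corank W_\xi\geq k\}.
\]
\end{cor}

\begin{rmk}
A generic real plane section of a real hyperplane arrangement has the same fundamental group. Hence the corollary also computes the degree one characteristic varieties of depth at least two of real arrangements in any projective space.
\end{rmk}

\section{Consequences and examples}\label{sec:cons}

\subsection{Arrangements with the same combinatorics}

An isomorphism between the combinatorics of two arrangements identifies their characters and their graphs $\Gamma_\xi$. Theorem~\ref{thm:main} and Proposition~\ref{prop:local} give at once the following result.

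\begin{cor}\label{cor:comb}
Let $\A$ and $\A'$ be real arrangements with the same combinatorics.
\begin{enumerate}
\item For $k\geq2$, the varieties $\V_k(\A)$ and $\V_k(\A')$ coincide outside the characters of order two.
\item If all their chamber weights agree, then $\V_k(\A)=\V_k(\A')$ for all $k\geq2$, and every character of order two has the same depth for $\A$ and for $\A'$.
\end{enumerate}
\end{cor}

Thus any pair of real arrangements separated by a higher characteristic variety is already separated by a chamber weight.

\subsection{Covers of exponent two}

\begin{cor}
Let $\A$ be a real arrangement of $n\geq 2$ lines.
\begin{enumerate}
\item The double cover of $M$ defined by a non-local character $\xi$ of order two has first Betti number $n-1+\corank W_\xi$.
\item The irregularity of a smooth projective model of the cover of $M$ with group $\HH_1(M;\ZZ/2\ZZ)$ is combinatorial. It is equal to $\sum_P\big(1+(m_P-4)2^{m_P-3}\big)$, where $P$ runs over the singular points.
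\end{enumerate}
\end{cor}

\begin{proof}
The first Betti number in (1) is $b_1(M)+\depth(\xi)$. For (2), decompose the holomorphic $1$-forms under the deck group: the irregularity is the sum of those of the double covers. The non-local ones contribute $0$. A local one with $r$ ramified lines is birationally ruled over a curve of genus $r/2-1$. Summing over the non-empty even subsets of the lines through $P$ gives the stated term.
\end{proof}

\subsection{Some examples}

\begin{example}\label{ex:triangle}
Consider the dual arrangement of a planar $(3,2)$-configuration of~\cite{GV}, with its character $\xi$. The graph $\Gamma_\xi$ is a triangle, and $-W_\xi$ is the matrix used in \cite[\S6.3]{GV} to compute the quasi-projective part of the depth. By Theorem~\ref{thm:main}, this part is the whole depth.

Four generic lines and their three diagonals form the non-Fano arrangement. In this case $l_D=2$ for each diagonal and the chamber weight is $1$, so $W_\xi$ has rank one. We recover the isolated point of $\V_2$ found in~\cite{CS}. The characters of order two cannot be omitted from Corollary~\ref{cor:Vk}.
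\end{example}

\begin{example}
The dual Hesse arrangement $(x^3-y^3)(y^3-z^3)(z^3-x^3)=0$ has depth two at the character with constant value $e^{2\pi i/3}$; see~\cite{PS}. Hence Theorem~\ref{thm:main}(1) does not extend to complex arrangements.
\end{example}

\begin{example}
The Zariski pair with $13$ lines of \cite[\S2.2]{GV} has the same varieties $\V_k$ for all $k\geq2$, although its chamber weights differ. These arrangements have only double and triple points. They consist of three lines $V_i^\bullet$ and ten lines $S_j^\bullet$, and each $S_j^\bullet$ contains three triple points, one on each $V_i^\bullet$.

Let $\xi$ be non-local of order two, with $r$ ramified lines. Every inner line has $l_D=r/2$. If $r=4$, an inner line is a diagonal of four generic lines. Four generic lines are projectively unique, so the corank of $W_\xi$ is combinatorial.

Let $r\geq6$. If some $S_j^\bullet$ is inner, the ramified lines are the six other lines through its triple points. By the list of triple points in \cite[\S2.2]{GV}, these six lines determine $j$. So $S_j^\bullet$ is the only inner line, and the corank is $0$. Otherwise, there are at most three inner lines and the diagonal entries of $W_\xi$ are at least $2$, so the corank is at most $1$.
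\end{example}

\section{A Sylvester--Gallai lemma for the fundamental group}\label{sec:SG}

In this section $\A$ is real. Choose a real line at infinity which contains no singular point of $\A$. In the resulting plane $\RR^2$, any two lines of $\A$ meet. The singular points cut the real lines into \emph{edges}.

\subsection{Meridians of the edges}

We recall the classical description of meridians in the real picture~\cite{Ra}. Let $v\in\RR^2$ be parallel to no line of $\A$. The convex set $\{x+isv\mid x\in\RR^2,\ s>0\}$ lies in $M$, and we use it as a base point. To an edge $e$ we attach the meridian $\m_e\in G$ given by a small circle $x+\rho e^{i\theta}v$, with $x\in e$, starting at $\theta=\pi/2$. These meridians generate $G$.

For a singular point $Q$, the \emph{local group} $G_Q\subset G$ is the image of the fundamental group of the trace of $M$ on a small ball around $Q$. It contains the meridians of all the edges at $Q$, and it has the following properties.
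\begin{itemize}
\item[(M1)] The meridians of the edges at $Q$ lying on one side of $Q+\RR v$ generate $G_Q$. Their product, in a suitable order, is central in $G_Q$.
\item[(M2)] The meridians of two opposite edges at $Q$ are conjugate in $G_Q$.
\end{itemize}

\subsection{The lemma}

Let $\psi:G\to\Delta$ be a group homomorphism. A line of $\A$ is \emph{visible} if its meridians have non-trivial image. A singular point $Q$ is \emph{active} if $\psi(G_Q)$ is not abelian.

\begin{propo}\label{prop:SG}
Assume that the centralizer of every non-trivial element of $\Delta$ is abelian, and that it is cyclic when this element is the image of a meridian. Assume also that the visible lines are not concurrent. Then either $\psi(G)$ is cyclic, or there is an active point $P$ such that $\psi(G_P)$ is generated by two elements.
\end{propo}

\begin{proof}
By (M2), the element $\psi(\m_e)$ does not change when $e$ moves along a line across an inactive point. If no point is active, each line thus defines a single element of $\Delta$, and these elements commute. They lie in the cyclic centralizer of the element defined by a visible line, so $\psi(G)$ is cyclic.

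Otherwise, consider the pairs $(P,L)$ where $P$ is an active point and $L$ is a visible line not containing $P$. Such pairs exist. Choose one for which the Euclidean distance from $P$ to $L$ is minimal. After a similarity, $L=\{y=0\}$ and $P=(0,1)$. Let $D_1,\dots,D_m$ be the visible lines through $P$, and write $D_j\cap L=Q_j=(a_j,0)$, with $a_1<\dots<a_m$.

The open segments from $P$ to the $Q_j$ contain no active point, since their points are closer to $L$ than $P$. The open segment from $Q_1$ to $Q_m$ contains none either. Indeed, let $a_1<a<a_m$. If $a\geq0$, the distance from $(a,0)$ to $D_m$ is
\[
\frac{a_m-a}{\sqrt{1+a_m^2}}\in(0,1).
\]
If $a\leq0$, the same holds with $D_1$.

It follows that all the edges of $L$ between $Q_1$ and $Q_m$ define the same element $h\neq1$ of $\Delta$. Let $h_j$ be the image of the meridian of the edge of $D_j$ which leaves $P$ towards $L$. All the edges between $P$ and $Q_j$ define this element. For $1<j<m$ the point $Q_j$ is inactive, so $h_j$ commutes with $h$. Therefore $h_2,\dots,h_{m-1}$ generate a cyclic group.

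Whether a point is active does not depend on $v$, so we may take $v$ nearly parallel to $L$. Then (M1) shows that $h_1,\dots,h_m$ generate $\psi(G_P)$, and that their product in some order is central in this group. A non-abelian subgroup of $\Delta$ has trivial center, by the assumption on centralizers. Hence this product is $1$, and the generator $h_m$ can be removed. The group $\psi(G_P)$ is generated by $h_1$ and a cyclic group.
\end{proof}

\section{Real cyclic covers and maps to curves}\label{sec:curves}

In this section $\A$ is real, and $\xi$ is a character of finite order $N\geq2$.

\subsection{Logarithmic forms}

Put $\zeta=e^{2\pi i/N}$. The cyclic cover $\Mt\to M$ defined by $\xi$ has an equation $w^N=q$, where $q$ is a product of powers of real equations of the lines, of total degree zero. It carries the deck transformation $g:w\mapsto\zeta w$ and the complex conjugation $\sigma$, which satisfy $\sigma g=g^{-1}\sigma$.

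For a vector space $E$ on which $g$ acts, we denote by $E_+$ and $E_-$ the eigenspaces for $\zeta$ and $\zeta^{-1}$. They coincide if $N=2$. The spaces $\HH^1(\Mt;\CC)_\pm$ are complex conjugate, and their dimension is $\depth(\xi)$.

Let $Y$ be a smooth projective compactification of $\Mt$ with normal crossing boundary. Let $F$ be the space of $1$-forms with logarithmic poles on the boundary, and $H\subset F$ the space of holomorphic $1$-forms on $Y$. Neither depends on $Y$. By Deligne~\cite{De}, logarithmic $p$-forms are closed and inject into $\HH^p(\Mt;\CC)$, and $\HH^1(\Mt;\CC)=F\oplus\overline H$. Hence
\begin{equation}\label{eq:depth}
\depth(\xi)=\dim F_-+\dim H_+=\dim F_++\dim H_-.
\end{equation}

The formula $Ju=\overline{\sigma^*u}$ defines an antilinear involution, on forms and on cohomology. It preserves each of the spaces $F_\pm$ and $H_\pm$, so each of them has a basis fixed by $J$.

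\begin{lem}\label{lem:wedge}
The following statements hold, as do those obtained by exchanging the signs $+$ and $-$.
\begin{enumerate}
\item If $\alpha\in H_+$ and $\omega\in F_-$, then $\alpha\wedge\omega=0$.
\item If $\alpha,\beta\in H_+$, then $\alpha\wedge\beta=0$.
\item If $N>2$ and $H_+=H_-=0$, then $\omega_1\wedge\omega_2=0$ for all $\omega_1,\omega_2\in F_+$.
\end{enumerate}
\end{lem}

\begin{proof}
The $g$-invariant part of $\HH^2(\Mt;\CC)$ is $\HH^2(M;\CC)$. This space is spanned by products of two classes of the form $d\log(\ell/\ell')$, where $\ell,\ell'$ are equations of lines~\cite{OS}. So it is pure of weight $4$. Since $\sigma^*=-1$ on $\HH^1(M;\CC)$, we also have $\sigma^*=1$ on $\HH^2(M;\CC)$.

(1) The class of $\alpha\wedge\omega$ is $g$-invariant and has weight at most $3$. It is therefore zero, and so is the logarithmic form $\alpha\wedge\omega$.

(2) Let $S$ be the blow-up of $\PC^2$ at the singular points of $\A$, and $X$ the normalization of $S$ in the function field of $\Mt$. Both $g$ and $\sigma$ act on $X$. The singularities of $X$ are cyclic quotients, so they are resolved by chains of rational curves, and $\HH^1(X;\CC)=\HH^1(Y;\CC)$. The $g$-invariant part of $\HH^2(X;\CC)$ is $\HH^2(S;\CC)$. It is spanned by classes of real curves, so $\sigma^*$ acts on it by $-1$.

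We may assume that $\alpha$ and $\beta$ are fixed by $J$. Their classes $a,b\in\HH^1(X;\CC)$ then satisfy $\sigma^*a=\bar a$ and $\sigma^*b=\bar b$. The product $a\bar b$ is $g$-invariant, so
\[
-a\bar b=\sigma^*(a\bar b)=\bar ab=-b\bar a.
\]
Thus $(a\bar b)(b\bar a)=(a\bar b)^2=0$. This means that $\int_Y\alpha\wedge\beta\wedge\overline{\alpha\wedge\beta}=0$, and hence $\alpha\wedge\beta=0$.

(3) Here $\HH^1(\Mt;\CC)_\pm=F_\pm$. For $\omega\in F_+$ with class $u$, let $\omega'\in F_-$ be the form with class $\bar u$. Suppose that $J\omega=\omega$. The product $u\bar u$ lies in $\HH^2(M;\CC)$, so
\[
u\bar u=\sigma^*(u\bar u)=\bar uu=-u\bar u.
\]
Therefore $\omega\wedge\omega'=0$.

We may assume that $\omega_1$ and $\omega_2$ are non-zero and fixed by $J$. By the above, $\omega_i'=p_i\omega_i$ for some non-zero rational function $p_i$. It is not constant, because $F_+\cap F_-=0$ when $N>2$. Since the forms are closed, $dp_i\wedge\omega_i=0$. Applying the same vanishing to $\omega_1+\omega_2$ gives
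\[
0=\omega_1\wedge\omega_2'+\omega_2\wedge\omega_1'=(p_2-p_1)\,\omega_1\wedge\omega_2.
\]
If $p_1\neq p_2$, we are done. If $p_1=p_2$, then $\omega_1$ and $\omega_2$ are both multiples of $dp_1\neq0$ by rational functions, and again $\omega_1\wedge\omega_2=0$.
\end{proof}

\subsection{Construction of the curve}

\begin{propo}\label{prop:curve}
Assume that $N>2$ and $\depth(\xi)\geq2$, or that $N=2$ and $H\neq0$. Then there are a smooth connected algebraic curve $B$ with a faithful action of $\langle g\rangle$ and a non-constant equivariant morphism $\varphi:\Mt\to B$, such that
\[
\dim\HH^1(B;\CC)_+=\dim\HH^1(B;\CC)_-\geq2.
\]
If $N=2$, the curve $B$ is projective.
\end{propo}

\begin{proof}
First let $N=2$. The plane has no non-zero holomorphic $1$-form, so $H=H_+$. If $\dim H=1$, the Albanese variety of $Y$ is an elliptic curve on which $g$ acts with linear part $-1$, and we take for $\varphi$ the Albanese map.

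In the other cases we define a space $E$ of forms. If $N=2$, put $E=H$. If $N>2$ and $H_+=H_-=0$, put $E=F_+$. In the remaining case we may assume, by symmetry, that $H_+\neq0$, and we put $E=H_+\oplus F_-$. By~\eqref{eq:depth} and Lemma~\ref{lem:wedge}, the space $E$ has dimension at least two, and it contains an eigenform $\omega\neq0$ such that $\omega\wedge E=0$.

We now follow the argument of Castelnuovo and de Franchi. Consider the $g$-stable field
\[
K=\{p\in\CC(\Mt)\mid dp\wedge\omega=0\}.
\]
Its transcendence degree is at most one. A form in $E$ which is linearly independent of $\omega$ can be written $p\omega$ with $p$ non-constant. It is closed, so $p\in K$. Hence $K$ is the function field of a smooth projective curve $\overline B$, and there is an equivariant rational map $\varphi$ from $\Mt$ to $\overline B$.

Every form in $E$ can be written $r\,dp$, and $r\in K$ because the form is closed. So it is the pull-back of a form on $\overline B$. The latter has at most simple poles, and has none if the given form lies in $H$; this is seen along the fibers of a resolution of $\varphi$. In particular $\omega$ comes from $\overline B$. Its eigenvalue has order $N$, so the action on $\overline B$ is faithful.

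Let $B$ be the complement in $\overline B$ of the poles of these forms. A rational curve obtained by blowing up above a point of $\Mt$ cannot dominate $\overline B$, since $\omega$ would restrict to a non-zero regular form on it. So $\varphi$ is a morphism on $\Mt$. It takes its values in $B$, because the forms in $E$ are regular on $\Mt$.

Finally, $\HH^1(B;\CC)$ is the direct sum of the logarithmic forms on $B$ and of the conjugates of the holomorphic forms on $\overline B$. Hence one of the two conjugate spaces $\HH^1(B;\CC)_\pm$ has dimension at least $\dim E$.
\end{proof}

\subsection{The orbifold group}

Let $\varphi:\Mt\to B$ be as in Proposition~\ref{prop:curve}. Let $\Delta$ be the group of all lifts of the elements of $\langle g\rangle$ to the universal cover of $B$. There is an exact sequence
\[
1\to\pi_1(B)\to\Delta\to\langle g\rangle\to1.
\]
The map $\varphi$ induces a homomorphism $\psi:G\to\Delta$ compatible with the projections to $\langle g\rangle$. In particular $\xi=\eta\circ\psi$, where $\eta$ is a character of $\Delta$ with kernel $\pi_1(B)$, and
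\begin{equation}\label{eq:Delta}
\dim\HH^1(\Delta;\CC_\eta)=\dim\HH^1(B;\CC)_\pm\geq2.
\end{equation}

\begin{lem}\label{lem:index}
The group $\psi(G)$ has finite index in $\Delta$. For any singular point $P$, the group $\psi(G_P)$ is cyclic or has finite index in $\Delta$.
\end{lem}

\begin{proof}
Let $C$ be the quotient by $g$ of the smooth completion of $B$, and $t:M\to C$ the map induced by $\varphi$. Let $\Theta\subset C$ be any finite set containing the branch points and the images of the punctures. The group $\Delta$ is a quotient of $\pi_1(C\setminus\Theta)$, and $\psi$ is induced by $t$ on the loops which avoid $t^{-1}(\Theta)$.

A non-constant map from a smooth connected curve to $C$ is a finite covering over $C\setminus\Theta$, once $\Theta$ is large enough. The image of its fundamental group then has finite index. Applying this to a general line of the plane proves the first claim.

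Now blow up $P$, with exceptional curve $Z$. Let $Z'\subset Z$ be the complement of a finite set which contains the directions of the lines through $P$ and the points of indeterminacy of $t$. Choose a finite graph which is a deformation retract of $Z'$, and let $\Sigma\subset M$ be a very small normal circle bundle over this graph. The map $\pi_1(\Sigma)\to G_P$ is onto.

If $t$ is constant on $Z'$, then $t(\Sigma)$ lies in a small disc of $C$. Each component of the preimage of this disc in the universal cover of $B$ has a cyclic stabilizer in $\Delta$. So $\psi(G_P)$ is cyclic.

Otherwise, choose $\Theta$ and $Z'$ so that $t:Z'\to C\setminus\Theta$ is a finite covering. The restriction of $t$ to $\Sigma$ is homotopic in $C\setminus\Theta$ to the composite $\Sigma\to Z'\to C\setminus\Theta$. So $\psi(G_P)$ has finite index.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

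\subsection{Exclusion of the maps to curves}

\begin{propo}\label{prop:key}
Let $\A$ be real, and let $\xi$ be a non-local character of finite order $N$.
\begin{enumerate}
\item If $N>2$, then $\depth(\xi)\leq1$.
\item If $N=2$ and every line of $\A$ is ramified, then $H=0$.
\end{enumerate}
\end{propo}

\begin{proof}
Suppose the contrary. Proposition~\ref{prop:curve} provides a curve $B$, and hence a homomorphism $\psi:G\to\Delta$. We check the hypotheses of Proposition~\ref{prop:SG}. The ramified lines are visible, so the visible lines are not concurrent.

If $B$ is hyperbolic, then $\Delta$ is a Fuchsian group, and the centralizer of each non-trivial element is cyclic. This is the case when $N>2$, because then $b_1(B)\geq4$. Otherwise $N=2$, the curve $B$ is elliptic, and $\Delta=\ZZ^2\rtimes\{\pm1\}$. In this group, the centralizer of a non-trivial element is $\ZZ^2$ if the element lies in $\ZZ^2$, and has order two if it does not. Every line is ramified, so the images of the meridians are of the second kind.

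By Proposition~\ref{prop:SG} and Lemma~\ref{lem:index}, there is a subgroup $\Delta'\subset\Delta$ of finite index which is generated by two elements. It is equal to $\psi(G)$ or to some $\psi(G_P)$, so it contains the image of a meridian. Restriction to a subgroup of finite index is injective on cohomology with complex coefficients. By~\eqref{eq:Delta},
\[
\dim\HH^1(\Delta';\CC_\eta)\geq2.
\]
A cocycle is determined by its values on the two generators. Hence there is no non-zero coboundary, that is, $\eta$ is trivial on $\Delta'$.

In case (2), this contradicts the fact that every line is ramified. In case (1), it shows that $\Delta'$ is a subgroup of finite index of $\pi_1(B)$. Then $2\geq b_1(\Delta')\geq b_1(B)\geq4$, which is absurd.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(1)}

The non-local characters with $\xi^2\neq1$ form a Zariski open subset of the character torus. By the structure theorem, torsion characters are Zariski dense in each component of the set of characters of depth at least two. If this set met the open subset, it would thus meet it at a torsion character. This is excluded by Proposition~\ref{prop:key}(1).\qed

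\subsection{Proof of Theorem~\ref{thm:main}(2)}

Let $\xi$ be non-local of order two, and keep the notation of Section~\ref{subsec:weights}. Let $S$ be the blow-up of $\PC^2$ at the points which lie on at least two ramified lines. Let $Y$ be the minimal resolution of the normal double cover of $S$ defined by $w^2=f$. This cover is branched along the strict transforms of the ramified lines, and along the exceptional curves of the points with $r_P$ odd.

Proposition~\ref{prop:key}(2), applied to the arrangement of the ramified lines, shows that $Y$ has no non-zero holomorphic $1$-form. Thus $\HH^1(Y;\CC)=0$. It remains to carry out Artal's computation~\cite{Ar} in this setting.

The double cover $\Mt$ is the complement of a curve $Z$ in $Y$. There is an exact sequence
\[
0=\HH^1(Y;\CC)\to\HH^1(\Mt;\CC)\to\bigoplus_{Z_i}\CC\cdot Z_i\to\HH^2(Y;\CC),
\]
where $Z_i$ runs over the irreducible components of $Z$ and the last map is the cycle map. We take anti-invariant parts under the involution $g$.

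The components above the ramified lines are $g$-stable. So are those above the exceptional curves of $S$, since each of these curves crosses a ramified line transversally. The curves which resolve the nodes of the double cover are $g$-stable as well. An unramified line $D$ has two components above it exactly when $f|_D$ is a square, that is, when $D$ is inner. These components are $D^\pm=\{w=\pm s_D\}$. Therefore $\depth(\xi)$ is the dimension of the space of linear relations between the classes
\[
\delta_D=[D^+]-[D^-]\in\HH^2(Y;\RR),\qquad D\text{ inner}.
\]

These classes are orthogonal to a $g$-invariant ample class. By the Hodge index theorem, the intersection form is negative definite on their span. So $\depth(\xi)$ is the corank of their intersection matrix.

The strict transform in $S$ of an inner line $D$ has self-intersection $1-l_D$ and does not meet the branch locus. Hence $D^+$ and $D^-$ are disjoint, and $\delta_D^2=2(1-l_D)$. The strict transforms of two inner lines $D$ and $D'$ are disjoint unless $\{D,D'\}$ is an edge of $\Gamma_\xi$. In that case they cross once, and $D^+$ meets $D'^{+}$ or $D'^{-}$ according as $\varepsilon(D,D')$ is $1$ or $-1$. Hence $\delta_D\cdot\delta_{D'}=2\varepsilon(D,D')$. The intersection matrix is $-2W_\xi$, which completes the proof.\qed

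\subsection{Conclusion}

For real arrangements, two parts of the problem of combinatorial determination remain. One concerns only $\V_1$: at a non-local character with $\xi^2\neq1$, one has to decide whether the depth is $0$ or $1$. The other concerns the characters of order two, and by Theorem~\ref{thm:main} it is a question about configurations of points in the real plane:
\begin{center}
\smallskip
\emph{Can two real arrangements with the same combinatorics\\ have weight matrices of different coranks?}
\smallskip
\end{center}
A negative answer would show that $\V_k$ is combinatorial among real arrangements for all $k\geq2$. A positive one would give a Zariski pair separated by the first Betti number of a double cover.

\end{document}
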